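\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Nalg}{N^{\rm alg}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak m}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\head}[1]{\vskip 3mm\noindent{\bf #1}}

\begin{document}

\title[Groups with isomorphic underlying varieties]{Semisimple groups\\ with isomorphic underlying varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

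\begin{abstract}
We classify semisimple groups up to isomorphism of underlying varieties, and their compact forms up to homotopy equivalence, when the ranks of the distinct simple factors are far apart and a condition on the factors $\SL_n$ holds. The two classifications coincide. We also prove that the variety of a simple group is a nontrivial product only in type ${\sf D}_4$.
\end{abstract}

\maketitle

\noindent{\bf 1.\;Introduction.}
When do two connected reductive groups have isomorphic underlying varieties, and when are their compact forms homotopy equivalent? These are Questions 1 and 2 of V.\,L.\;Popov \cite[Sect.\,9]{Po}. By \cite[Thm.\,1]{Po} they reduce to semisimple groups, and by H.\;Scheerer's theorem \cite{Sc} the two groups must then have the same universal cover $S$. So one has to decide which central subgroups of $S$ give the same quotient space.

For simple $S$, only isomorphic groups do (P.\;Baum and W.\;Browder \cite{BB}; \cite[Sect.\,8]{Po}). For non-simple $S$, the literature known to us contains examples but no criterion. The examples start with $\SO_4$ and $\SO_3\times\SL_2$, continue in \cite{BB}, and are all covered by the construction of \cite[Sect.\,6]{Po}, which mixes isomorphic simple factors by automorphisms of free groups.

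Our main result, Theorem \ref{main}, is a criterion. It applies to simple factors of all types, provided that the ranks of non-isomorphic factors are sufficiently far apart. (If the exponent of $\pi_1$ is not squarefree, certain factors $\SL_n$ must also occur sufficiently often.) For such groups, homotopy equivalence implies isomorphism of varieties and diffeomorphism of compact forms. It holds exactly when the central subgroups are related by two kinds of explicit transformations. The first kind comes from Popov's construction and diagram automorphisms. The second mixes non-isomorphic factors and is governed by the dimensions of representations (Section 3). As consequences, Popov's two problems contain the classification of pairs of matrices up to conjugation, and a factor $\SL_n$ cannot in general be cancelled.

This is not a complete answer for all root systems. The required gap between the ranks comes from a compactness argument and is not explicit, and without some gap the criterion is false (Remark \ref{gap}). For arbitrary root systems we prove the following. Theorem \ref{stable} gives invariants that classify the groups after multiplication by $S$, and classify the groups themselves when the multiplicities are large; we compute these invariants only in the presence of gaps. Theorem \ref{AB} classifies all groups with factors of type ${\sf B}$, and shows that in type ${\sf A}$ the variety determines the center. Theorem \ref{Gor} completely answers N.\,L.\;Gordeev's question \cite[Question 4]{Po} about direct factors of simple groups.

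The proof of Theorem \ref{main} occupies Sections 5--7. It rests on a $K$-theoretic invariant of central elements (Theorem \ref{level}), which is related to the computations of R.\;Held and U.\;Suter \cite{HS} for fundamental groups of prime order. It also needs the fact that factors of large rank cannot influence factors of small rank. This is proved in the appendix (Section 10) by means of C.\;McGibbon's extension \cite{Mc} of H.\;Miller's theorem \cite{Mi}. McGibbon's theorem is also used to exclude equivariant maps, in a different setting, in \cite[Sect.\,5]{TD}.

\vskip 2mm
{\it Conventions and notation.}
\begin{itemize}
\item The ground field is $\mathbb C$. The letters $S$, $H$, $K$ denote simply connected semisimple groups, and $H$, $K$ are simple. $Z(G)$ is the center of $G$.
\item A {\it map} is a continuous map and a {\it morphism} is a morphism of varieties. After a translation, maps between groups send $1$ to $1$. The polar decomposition retracts a semisimple group onto its compact form and commutes with central translations, so in homotopical arguments we do not distinguish the two.
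\item $C$ is a finite abelian group, $d(C)$ is its minimal number of generators, and the groups $\Hom(C,\cdot)$ are written additively.
\item $\eta_W$ is the central character of an irreducible representation $W$.
\item The {\it classical} groups are $\SL_m$, $\Sp_m$, $\Spin_m$. Their standard $m$-dimensional representation is $V$, and $\eps$ generates the kernel of $\Spin_m\to\SO_m$.
\item $v_p$ is the $p$-adic valuation and $\varphi$ is Euler's function.
\end{itemize}

\head{2.\;Markings and shears.}
This section concerns arbitrary root systems.

A {\it marking} of $S$ is a homomorphism $\rho\colon C\to Z(S)$. It makes $C$ act on $S$ by translations, and maps $(S,\rho)\to(S',\rho')$ are understood to be equivariant. For injective $\rho$, put $G_\rho=S/\rho(C)$ and identify $\pi_1(G_\rho)$ with $C$. Then maps (morphisms) $(S,\rho)\to(S',\rho')$ correspond to maps (morphisms) $G_\rho\to G_{\rho'}$ inducing the identity of $C$. By \cite{Sc}, every homotopy equivalence of semisimple groups has this form, with $S'=S$, for suitable markings.

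Write
\begin{equation}\label{S}
S=H_1^{a_1}\times\cdots\times H_l^{a_l},
\end{equation}
where the $H_i$ are pairwise non-isomorphic, of ranks $r_1\leq\dots\leq r_l$. A marking consists of columns $\rho_i$ with entries $\rho_{ib}\in\Hom(C,Z(H_i))$, $1\leq b\leq a_i$. The notation $S_{<i}$, $\rho_{<i}$, etc.\ refers to partial products in \eqref{S}.

Let $R_H\subseteq{\rm End}(Z(H))$ be the subring generated by the automorphisms of $H$. It is the whole ring, except in type ${\sf D}_n$ with even $n\geq6$, where it is $\F_2[\sigma]/(\sigma^2-1)$ for the diagram automorphism $\sigma$. Put
\[
N_H(\rho)=\{\chi\in\Hom(C,Z(H))\mid\text{there is a map }(S,\rho)\to(H,\chi)\},
\]
and define $\Nalg_H(\rho)$ in the same way using morphisms. Since maps to $H$ can be multiplied pointwise, both sets are $R_H$-modules. They do not change when a trivially marked factor is added to $S$ or removed from it.

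A morphism $F\colon(S',\rho')\to(H,\psi)$ defines an equivariant isomorphism of varieties, which we call a {\it shear}:
\[
(S'\times H,(\rho',\chi))\to(S'\times H,(\rho',\chi+\psi)),\quad(x,h)\mapsto(x,F(x)h).
\]
If $F$ is only a map, we smooth it equivariantly and obtain a diffeomorphism of compact forms.

Let $\Gamma_i$ be the group of matrices of determinant $\pm1$ in $\GL_{a_i}(\Z/n)$ if $H_i=\SL_n$, and $\Gamma_i=\GL_{a_i}(R_{H_i})$ otherwise. It is generated by elementary matrices and by diagonal matrices whose entries are induced by automorphisms of $H_i$. So shears and group automorphisms realize the following transformation of markings:
\begin{enumerate}
\item[(T1)] replace $\rho_i$ by $U\rho_i$, where $U\in\Gamma_i$.
\end{enumerate}
For $U\in\GL_{a_i}(\Z)$, this is the construction of \cite[Sect.\,6]{Po}.

\begin{lemma}\label{lin}
Let $R$ be a finite ring, and let $u,u'$ be columns of length $a$ whose entries generate the same $R$-module $M$. Then $u'=Uu$ for some $U\in\GL_a(R)$. If $R=\Z/n$ and $d(M)<a$, one can take $\det U=1$.
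\end{lemma}

\begin{proof}
Each of the two surjections $R^a\to M$ is the sum of a projective cover and the zero map on a complement. The complements are isomorphic by the Krull--Schmidt theorem. If $d(M)<a$, the orbit of $u$ contains a column with a zero entry, and the stabilizer of that column contains matrices of every invertible determinant.
\end{proof}

\begin{theorem}\label{stable}
For injective markings $\rho,\rho'$ of $S$, consider the following properties:
\begin{enumerate}[\rm(a)]
\item some isomorphism of varieties $G_\rho\to G_{\rho'}$ induces the identity of $C$;
\item some isomorphism of varieties $G_\rho\times S\to G_{\rho'}\times S$ does so;
\item $\Nalg_{H_i}(\rho)=\Nalg_{H_i}(\rho')$ for all $i$.
\end{enumerate}
Then {\rm(a)$\Rightarrow$(b)$\Leftrightarrow$(c)}. If $a_i>d(\Hom(C,Z(H_i)))$ for all $i$, the three properties are equivalent. The same holds for diffeomorphisms of compact forms, with $N$ in place of $\Nalg$.
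\end{theorem}

\begin{corollary}
Homotopy equivalent compact connected semisimple Lie groups become diffeomorphic after multiplication by their universal cover. If the above inequalities hold, they are diffeomorphic.
\end{corollary}

\begin{proof}[Proof of Theorem {\rm\ref{stable}}]
Clearly (a)$\Rightarrow$(b)$\Rightarrow$(c). Under (c), shears transform each of the markings $(\rho,0)$ and $(0,\rho')$ of $S\times S$ into $(\rho,\rho')$. This is the device of P.\;Hilton and J.\;Roitberg \cite{HR}, and it gives (b).

Assume also the inequalities. By Lemma \ref{lin}, an integral transformation (T1) makes one entry of $\rho_i$ zero. A shear can then replace this entry by any element of $\Nalg_{H_i}(\rho)$. Repeating this, we make the entries of each $\rho_i$ generate the abelian group $\Nalg_{H_i}(\rho)$. Do the same for $\rho'$. By Lemma \ref{lin}, the resulting markings are related by (T1). The smooth case is identical.
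\end{proof}

\begin{remark}
Any answer to Popov's questions has to determine these modules. Indeed, $G_{(\rho,\chi)}$ and $G_\rho\times H$ are isomorphic varieties if and only if $\chi\in\Nalg_H(\rho)$. For necessity, note that $\Nalg_H(\rho,\chi)$ contains both $\chi$ and $\Nalg_H(\rho)$, and its order depends only on the variety. The same holds for homotopy equivalence and $N_H$.
\end{remark}

\head{3.\;Shears defined by representations.}
Here we construct shears between non-isomorphic factors.

Let $H$ be classical and $m=\dim V$. Say that an irreducible representation $W$ of $S$ has {\it the type of $V$} if $H=\SL_m$, or $H=\Sp_m$ and $W$ is symplectic, or $H=\Spin_m$ and $W$ is orthogonal. Call $W$ {\it $p$-admissible} if either $v_p(\dim W)<v_p(m)$, or these numbers are equal and $W$ has the type of $V$. Let $B_H(\rho)\subseteq\Hom(C,\mathbb C^\times)$ be generated by the $p$-primary components of the characters $\eta_W\rho$, for all primes $p$ and all $p$-admissible $W$. Put
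\[
A_H(\rho)=\{\chi\in\Hom(C,Z(H))\mid\ker\rho\subseteq\ker\chi,\ \ \eta_V\chi\in B_H(\rho)\}.
\]

\begin{theorem}\label{up}
For every $r$ there is $m(r)$ such that $A_H(\rho)\subseteq\Nalg_H(\rho)$ whenever $m\geq m(r)$ and all simple factors of $S$ have rank at most $r$.
\end{theorem}

\begin{proof}
Below, ``large'' means large in terms of $r$ alone. We say that a morphism from $S$ to a matrix group {\it realizes} a character of $C$ if it is equivariant for the corresponding scalar action.

Let $W$ be an irreducible representation of a simple group $K$ of rank at most $r$. Let $\eta$ be the $p$-primary component of $\eta_W$, and let $g$ be the greatest common divisor of the dimensions of the irreducible representations with central character $\eta$. The Adams operation $\psi^k$ preserves dimensions and raises central characters to the $k$th power, so $g$ divides $\dim W$. For a prime $q\neq p$ and $k=q^{v_q(\dim W)}$, the dimension of $\Lambda^kW$ is prime to $q$, and $\eta$ is a power of its central character. Hence $g$ is a power of $p$. There are finitely many pairs $(K,\eta)$, and every large multiple of $g$ is a sum of such dimensions. Therefore:
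\begin{equation}\label{coin}
\parbox{0.8\textwidth}{if $n$ is large and $v_p(n)\geq v_p(\dim W)$, then there is a homomorphism $K\to\SL_n$ with central character $\eta$.}
\end{equation}
An irreducible representation of $S$ is a tensor product of representations of simple factors. So pointwise products of the homomorphisms \eqref{coin} prove the theorem for $\SL_m$.

Next let $m$ be even and let $H$ be $\Sp_m$ or $\Spin_m$. We realize every element of order $2$ in $B_H(\rho)$ by a morphism to $\Sp_m$ or $\SO_m$ respectively. Let $B'$ be generated by the $2$-primary components of the $\eta_W\rho$ with $v_2(\dim W)<v_2(m)$. The elements of order $2$ in $B'$ are realized in the subgroup $\SL_{m/2}$ by the previous case.

Let $W$ have the type of $V$ and $v_2(\dim W)=v_2(m)$. Its tensor factors are self-dual, and those of odd dimension are orthogonal with trivial central character. If at least two factors have even dimension, then $\eta_W\rho\in B'$. Since $\eta_W$ has order at most $2$, it remains to realize $\eta_W\rho\notin B'$ when $W$ is a representation of one simple factor $K$. In that case $v_2(\dim W)$ is minimal for the given type and central character, so we may take $W$ from a finite list. Then $n=(m-\dim W)/2$ is large and $v_2(n)\geq v_2(\dim W)$. If $W'$ is the representation given by \eqref{coin}, then $W\oplus W'\oplus W'^*$ realizes $\eta_W\rho$. This settles $\Sp_m$.

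A morphism $S\to\SO_m$ lifts to $\Spin_m$, and the lift of an equivariant morphism is equivariant for some marking. So for $H=\Spin_m$, with $m$ of either parity, we are reduced to $\chi$ with values in $\langle\eps\rangle=\{\pm1\}$. Write $\chi=\theta\rho$ for a character $\theta$ of $Z(S)$. Multiply together those coordinates of $S$ that have the same simple type and the same restriction of $\theta$. This gives a morphism $S\to S'$, equivariant for a homomorphism $Z(S)\to Z(S')$ through which $\theta$ factors, and $S'$ belongs to a finite list. Replace $S$ by $S'$. Choose $W$ with $\eta_W=\theta$, and vectors $w\in W$, $w^*\in W^*$ with $w^*(w)=1$. For large $m$, the quadratic space $W\oplus W^*$ embeds in $V$. The vector $u(x)=(xw,xw^*)$ has norm $1$, and $u(\rho(c)x)=\chi(c)u(x)$. The Clifford product $x\mapsto u(x)u(1)^{-1}$ is the required morphism.
\end{proof}

\head{4.\;The classification.}
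Let $S$ be as in \eqref{S}, with $H_2,\dots,H_l$ classical. The second kind of transformation is:
\begin{enumerate}
\item[(T2)] for some $i\geq2$, add an element of $A_{H_i}(\rho_{<i})$ to an entry of $\rho_i$.
\end{enumerate}

\begin{theorem}\label{main}
For every positive integer $e$ there is a function $\Phi_e(r)\geq32r^2$ with the following property. Let the exponent of $C$ divide $e$, and assume that
\begin{enumerate}[\rm(i)]
\item $r_{i+1}\geq\Phi_e(r_i)$ for $1\leq i<l$;
\item $a_i>d(C)$ whenever $H_i=\SL_n$ and $\gcd(n,e)$ is not squarefree.
\end{enumerate}
Then the following properties of injective markings $\rho,\rho'$ of $S$ are equivalent:
\begin{enumerate}[\rm(a)]
\item some isomorphism of varieties $G_\rho\to G_{\rho'}$ induces the identity of $C$;
\item some diffeomorphism of their compact forms does so;
\item some homotopy equivalence $G_\rho\to G_{\rho'}$ does so;
\item $\rho'$ is obtained from $\rho$ by transformations {\rm(T1)} and {\rm(T2)}.
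\end{enumerate}
\end{theorem}

Condition (i) is empty if all simple factors are isomorphic, and (ii) is empty if $e$ is squarefree. The proof is given in Section 7.

\begin{corollary}
Let $G,G'$ be connected affine algebraic groups. Assume that the derived group of a Levi subgroup of $G$ is a group $G_\rho$ as in Theorem {\rm\ref{main}}. Then the varieties $G$ and $G'$ are isomorphic if and only if they are homotopy equivalent and have the same dimension.
\end{corollary}

\begin{proof}
By the Levi decomposition and \cite[Thm.\,1]{Po}, each variety is the product of the corresponding semisimple group, a torus and an affine space. The rank of $\pi_1$ is the dimension of the torus. The covering defined by the torsion subgroup of $\pi_1$ is homotopy equivalent to the semisimple group. Now apply (c)$\Rightarrow$(a).
\end{proof}

\begin{example}
Let $e=p$ be prime and let $H_i=\SL_{n_i}$, where $p\mid n_i$ and (i) holds. Then $\rho(C)$ is a subspace of $\F_p^{a_1}\oplus\dots\oplus\F_p^{a_l}$. By \eqref{height} below, (T2) allows us to add a coordinate of the $k$th summand to a coordinate of the $i$th exactly when $k<i$ and $v_p(n_k)\leq v_p(n_i)$.

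Take $p=2$, $l=5$, $v_2(n_i)=6-i$, and all $a_i$ equal to $a$. No transformation (T2) is then available. To $a\times a$ matrices $X,Y$ over $\F_2$, attach the quotient of $S$ by
\[
\{(u,\,w,\,u+w,\,u+Xw,\,u+Yw)\mid u,w\in\F_2^a\}.
\]
Two such quotients are isomorphic varieties if and only if the pairs $(X,Y)$ are simultaneously conjugate. In this sense both problems of Popov are wild.

Take now $l=2$, $n_1=p^2$, $v_p(n_2)=1$, and a primitive $p$th root of unity $\zeta$. For $p\nmid k$, put $G_k=(\SL_{n_1}\times\SL_{n_2})/\langle(\zeta,\zeta^k)\rangle$. Then $G_k$ and $G_{k'}$ are homotopy equivalent only if $k'\equiv\pm k\pmod p$. Nevertheless, all the varieties $G_k\times\SL_{n_2}$ are isomorphic, by (T1).
\end{example}

\begin{remark}\label{gap}
Some gap between the ranks is necessary. Building on work of S.\;Stolz and D.\;Meyer, M.\;Crabb \cite[Prop.\,6.3]{Cr} constructs a map $u$ from the unit sphere of $\mathbb C^{2^s}$ to that of $\mathbb R^{4s}$ with $u(\zeta x)=-u(x)$, where $\zeta$ has order $2^s$. As in Section 3, $u$ defines a shear of ${\rm Spin}(4s+1)\times{\rm SU}(2^s)$. This shear turns the trivial marking of the first factor into a nontrivial one. For $s\geq3$ the first factor has the smaller rank, so (T1) and (T2) cannot do this.
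\end{remark}

\head{5.\;The level of a central element.}
We now construct an obstruction to the existence of equivariant maps. It applies to all root systems.

A representation $W$ of $S$ defines a class $\beta W\in K^{-1}(S)$, and $\beta$ is a derivation with respect to the dimension. The ring $K^*(S)$ is the exterior algebra on the classes of the fundamental representations \cite{Ho}, and the Chern character of their product has value $\pm1$ on the fundamental class \cite{At}. Let $Q(S)$ be the group of indecomposables of $K^*(S)$. It is also the augmentation ideal of the representation ring modulo its square. A map $F\colon S\to\GL_m$ has a class $[F]\in Q(S)$.

A map $f$ of groups induces a homomorphism $f^*$ on $Q$. Pointwise products induce sums, and $Q(S'\times S'')=Q(S')\oplus Q(S'')$. The Chern character identifies $Q(S)\otimes\Q$ with the indecomposables of $H^*(S,\Q)$. We say that those in $H^{2j-1}$ have {\it degree} $j$; thus the degrees that occur are those of the basic invariants of the Weyl group. Every $f^*$ preserves the degree. The operation $\beta W\mapsto\beta(\psi^kW)$ is multiplication by $k^j$ in degree $j$.

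We need the following consequence of R.\;Seymour's computation of $KO^*(S)$ \cite{Se} (see also \cite[Sect.\,2.4]{Fo}):
\begin{equation}\label{real}
\parbox{0.8\textwidth}{if $F$ takes values in $\SO_m$ (respectively, $\Sp_m$), then $[F]$ is an integral combination of classes $\beta W+\beta W^*$ and of classes $\beta W$ with $W$ irreducible and orthogonal (respectively, symplectic).}
\end{equation}
Indeed, $KO^*(S)$ is generated over $KO^*({\rm pt})$ by realifications and by monomials in three families of classes. For fundamental $W$, these lift $\beta W$ to $KO^{-1}$ if $W$ is orthogonal, $\beta W$ to $KO^{-5}$ if $W$ is symplectic, and $\beta W\cdot\beta W^*$ otherwise. The generator of $KO^{-4}({\rm pt})$ complexifies to $2$.

Let $c\in Z(S)$ have $p$-power order. Its {\it level} $\nu(c)$ is the minimum of $v_p(\dim W)$ over irreducible $W$ with $\eta_W(c)\neq1$; we put $\nu(1)=\infty$. In a product, the level is the least level of a component. It can be computed on any generators of the representation ring on which the center acts by scalars. Thus $\nu(\eps)$ equals $n$ in $\Spin_{2n+1}$ and $n-1$ in $\Spin_{2n}$. Also, since $k\binom nk=n\binom{n-1}{k-1}$,
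\begin{equation}\label{height}
\nu(c)=v_p(n)-s+1\quad\text{if $c\in Z(\SL_n)$ has order $p^s>1$},
\end{equation}
the minimum being attained at $\Lambda^{p^{s-1}}V$.

\begin{theorem}\label{level}
Let $c\in Z(S)$ have order $p^s>1$. There is a homomorphism $\delta_c\colon Q(S)\to\mu_p$ with the following property. Let $F\colon S\to\GL_m$ be a map with $F(cx)=\zeta F(x)$ for a scalar $\zeta$. If $\zeta=1$, then $\delta_c([F])=1$. If $\zeta\neq1$, then $p^{\nu(c)}$ divides $m$ and
\[
\delta_c([F])=\zeta^{m/p^{\nu(c)}}.
\]
\end{theorem}

\begin{proof}
Take $S$ compact, of rank $r$, put $C=\langle c\rangle$, and localize all $K$-groups at $p$. Write $Q=Q(S)$, and let $Q_0$ be the image of $K^{-1}(S/C)$ in $Q$.

The product of $r$ classes in $K^{-1}(S/C)$ pulls back to the product of the fundamental classes $\beta W$, multiplied by the determinant of their images in $Q$. The manifold $S/C$ is parallelizable, so the Chern character takes $p$-integral values on its fundamental class. The covering has degree $p^s$, so $p^s$ divides the determinant. Hence
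\begin{equation}\label{index}
|Q/Q_0|\geq p^s.
\end{equation}

Let $R=\Z_{(p)}[L]/(L^{p^s}-1)$ be the representation ring of $C$, let $\mm$ be its augmentation ideal, and let $L_\zeta$ be the character $c\mapsto\zeta$. There is an exact sequence of $R$-modules
\[
K^{-1}(S/C)\to M:=K^0_C({\rm Cone}(S),S)\xrightarrow{\ \partial\ }R.
\]
Forgetting the action gives a homomorphism $M\to K^{-1}(S)\to Q$ that kills $\mm M$ and sends $\ker\partial$ onto $Q_0$. So it induces $\pi\colon\partial M\to Q/Q_0$, which kills $\mm\,\partial M$. A map $F$ as in the statement is an equivariant trivialization of $mL_\zeta$ over $S$. Its difference element shows that $m(L_\zeta-1)\in\partial M$ and
\begin{equation}\label{pi}
\pi(m(L_\zeta-1))=[F].
\end{equation}

For $0\leq i<s$, let $t_i$ be the minimum of $v_p(\dim W)$ over irreducible $W$ such that $\eta_W(c)$ has order $p^{s-i}$. For such $W$, triviality of $\det W$ gives $p\mid\dim W$, and so $v_p(\dim\Lambda^pW)=v_p(\dim W)-1$. Therefore $t_0>\dots>t_{s-1}=\nu(c)$. The ideal $I\subseteq\partial M$ generated by all $(\dim W)(L_{\eta_W(c)}-1)$ is generated by the $s$ elements $g_i=p^{t_i}(L^{p^i}-1)$. Modulo $\mm I$,
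\[
pg_i\equiv(1+L^{p^i}+\dots+L^{(p-1)p^i})g_i=p^{t_i}(L^{p^{i+1}}-1).
\]
The right-hand side is zero for $i=s-1$, and a multiple of $pg_{i+1}$ otherwise. Hence $I/\mm I$ is an $\F_p$-space spanned by the $g_i$. By \eqref{pi}, applied to representations, $\pi$ maps it onto $Q/Q_0$. By \eqref{index}, this map is an isomorphism and the $\pi(g_i)$ form a basis.

Let $\zeta$ have order $p^{s-i}>1$. If $v_p(m)<t_i$, then $g_i$ is a multiple of $pm(L_\zeta-1)$, which gives the contradiction $\pi(g_i)=0$. Thus $v_p(m)\geq t_i\geq\nu(c)$ and $m(L_\zeta-1)\in I$. Define $\delta_c$ as the composition
\[
Q\to Q/Q_0\simeq I/\mm I\to\mm/\mm^2\simeq\mu_{p^s},
\]
where the second arrow is division by $p^{\nu(c)}$, and $L_\zeta-1$ corresponds to $\zeta$. Its image is killed by $p$, and \eqref{pi} gives the required values.
\end{proof}

For an integer $t\leq\nu(c)$, let $\delta_c^t$ be $\delta_c$ if $t=\nu(c)$, and the trivial homomorphism otherwise. Then $\delta_c^t(\beta W)=\eta_W(c)^{(\dim W)/p^t}$, understood as $1$ if $\eta_W(c)=1$. In particular, on a product of groups, $\delta^t_c$ is computed factor by factor. Applying the theorem to the maps $W\circ f$ gives:

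\begin{corollary}
If a map $f\colon S\to S'$ satisfies $f(cx)=zf(x)$ with $z\in Z(S')$, and $t\leq\nu(c)$, then
\begin{equation}\label{nat}
t\leq\nu(z)\quad\text{and}\quad\delta_z^t=\delta_c^t\circ f^*.
\end{equation}
In particular, homotopy equivalences of semisimple groups preserve the levels of elements of $\pi_1$.
\end{corollary}

\begin{theorem}\label{AB}
Let $G$ be a connected semisimple group.
\begin{enumerate}[\rm(a)]
\item If all its simple factors have type ${\sf B}_n$, $n\geq1$, then the variety $G$ is isomorphic to a product of groups $\Spin_{2n+1}$ and $\SO_{2n+1}$. The homotopy type of $G$ determines the factors.
\item If all its simple factors have type ${\sf A}$, then every semisimple group homotopy equivalent to $G$ has center isomorphic to $Z(G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Order the simple factors by rank. Shears by the inclusions $\Spin_{2n+1}\subseteq\Spin_{2n'+1}$ kill every entry of $\rho$ that is a sum of earlier entries. Then $\rho(C)$ is a coordinate subspace of $Z(S)$. The number of factors $\SO_{2n+1}$ with $n\geq k$ is the dimension of $\{c\in\pi_1(G)\mid\nu(c)\geq k\}$.

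(b) By \eqref{height}, $\nu(c)-1$ is the $p$-height of $c$ in $Z(S)$. A height-preserving isomorphism between subgroups of a finite abelian $p$-group extends to an automorphism of that group; this is the extension argument in the proof of Ulm's theorem \cite[\S11]{Ka}. Hence $Z(S)/\rho(C)\simeq Z(S)/\rho'(C)$.
\end{proof}

Statement (b) fails in other types. The shear by $\Spin_6\subset\Spin_7$ identifies $\SO_6\times\Spin_7$ with $(\Spin_6\times\Spin_7)/\langle(\eps,\eps)\rangle$, and the centers are $(\Z/2)^2$ and $\Z/4$.

\head{6.\;The case of classical groups.}
In this section we express $\delta$ through rational cohomology.

Let $H$ be classical, and put $u_k=\beta(\psi^kV)/k$. Newton's identities give
\begin{equation}\label{newton}
\textstyle\sum_{k\geq1}\beta(\Lambda^kV)T^k=(1+T)^m\sum_{k\geq1}(-1)^{k-1}u_kT^k.
\end{equation}
So the $u_k$ generate the same subgroup as the $\beta(\Lambda^kV)$. For $\SL_m$ and $\Sp_m$ this is all of $Q(H)$. Let $j$ be any degree of one of these groups, or let $j=2$ and $H=\Spin_m$, $m\geq7$. For $x\in Q(H)$, let $\lambda_j(x)$ be the ratio of the components of degree $j$ of $x$ and of $\beta V$. Then $\lambda_j(u_k)=k^{j-1}$. Hence for $\SL_m$ and $\Sp_m$ the $\lambda_j$ take integer values, and for every prime $p$,
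\begin{equation}\label{kummer}
\lambda_j\equiv\lambda_{j'}\pmod p\quad\text{if}\quad j\equiv j'\pmod{p-1}.
\end{equation}

\begin{lemma}\label{ell}
Suppose that one of the following holds:
\begin{enumerate}[\rm(a)]
\item $H=\SL_m$, $p\mid m$, $2\leq j\leq m$, and $j\equiv1\pmod{p-1}$;
\item $H=\Sp_m$, or $H=\Spin_m$ with even $m\geq12$; and $p=j=2$.
\end{enumerate}
Let $z\in Z(H)$, with $z^p=1$ in case {\rm(a)}, and put $t=v_p(m)$. Then $\nu(z)\geq t$ and $\delta_z^t(x)=\eta_V(z)^{\lambda_j(x)m/p^t}$ for all $x\in Q(H)$.
\end{lemma}

\begin{proof}
Put $\zeta=\eta_V(z)$, so $\zeta^p=1$. It suffices to check both claims on exterior powers and half-spin representations. If $p\mid k$, then $z$ acts trivially on $\Lambda^kV$. If $p\nmid k$, then $p^t$ divides $\binom mk$, and the value of $\delta_z^t$ is $\zeta^{\binom{m-1}{k-1}m/p^t}$. On the other hand, \eqref{newton} gives, modulo $p$,
\[
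\textstyle\sum_k\lambda_j(\beta\Lambda^kV)T^k\equiv T(1+T)^{m-1}-T^p(1+T^p)^{m/p-1}.
\]
The coefficient of $T^k$ is $\binom{m-1}{k-1}$ if $p\nmid k$, and vanishes modulo $p$ if $p\mid k$. Finally, a half-spin representation has dimension $2^{m/2-1}$, which is divisible by $2^{t+2}$. So $\delta_z^t$ is trivial on it, while $\lambda_2$ takes the even value $2^{m/2-4}$.
\end{proof}

\begin{lemma}\label{spin}
Let $f$ be a self-map of $H=\Spin_{2n}$, $n\geq6$, such that $\delta_\eps\circ f^*=\delta_\eps$. Then $\lambda_2(f^*\beta V)$ is odd.
\end{lemma}

\begin{proof}
This number is the degree of $f$ on $H^3$. Assume that it is even. Define $s$ by $2^{s-1}<2n\leq2^s$. The indecomposables of $H^*(H,\F_2)$ have a basis consisting of classes $x_i\in H^i$ for odd $i$ with $3\leq i<2n$, and one more class of dimension $2^s-1$. For even $k$ with $i+k<2n$, one has ${\rm Sq}^kx_i=\binom ikx_{i+k}$ (see \cite{Bo}, \cite{MT}).

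We claim that $f^*x_i$ is decomposable for $i\neq2^s-1$. This holds for $i=3$, and we use induction. If $i+1$ is not a power of $2$, then $x_i$ is a Steenrod square of an earlier class. If $i=2^k-1$ with $3\leq k<s$, use
\[
{\rm Sq}^2x_i=x_{2^k+1}={\rm Sq}^{2^{k-1}}x_{2^{k-1}+1}.
\]
It follows that $f^*$ is nilpotent on $H^d(H,\F_2)$ unless $2^s-1$ divides $d$. Every degree $j$ of $H$ satisfies $2j-1<2(2^s-1)$. So the eigenvalues of $f^*$ on $Q(H)\otimes\Q$ that are $2$-adic units occur only in degree $j=2^{s-1}$.

Write $Q(H)\otimes\Z_2=Q'\oplus Q''$, where $f^*$ is invertible on $Q'$ and topologically nilpotent on $Q''$. Then $Q'$ lies in degree $2^{s-1}$. The hypothesis implies that $\delta_\eps$ is trivial on $Q''$, and therefore nontrivial on $Q'$.

Put $\kappa(W)=(\dim W-{\rm tr}_W(\eps))/2^n$ modulo $2^n$. This is a derivation of the representation ring, so it defines a homomorphism $\kappa\colon Q(H)\to\Z/2^n$. We have $\delta_\eps=(-1)^\kappa$ and $\kappa(\psi^3W)=\kappa(W)$. Hence $\kappa(Q')=\Z/2^n$, and $2^n$ divides $3^{2^{s-1}}-1$. This means that $n\leq s+1$. Then $2^{n-3}\leq2^{s-2}<n$, which is false for $n\geq6$.
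\end{proof}

\head{7.\;Proof of the classification theorem.}
We first show that \eqref{nat} survives the deletion of factors of large rank.

\begin{lemma}\label{drop}
For all $r,e$ there is $\Psi_e(r)$ with the following property. Let $H$ and the simple factors of $S_1$ have rank at most $r$, and let the simple factors of $S_2$ have rank at least $\Psi_e(r)$. Let $c=(c_1,c_2)\in Z(S_1\times S_2)$ have $p$-power order dividing $e$. Let $F\colon S_1\times S_2\to H$ satisfy $F(cx)=zF(x)$, where $z\in Z(H)$, and put $f=F|_{S_1}$. Then for every integer $t\leq\nu(c_1)$,
\[
t\leq\nu(z)\quad\text{and}\quad\delta^t_z=\delta^t_{c_1}\circ f^*.
\]
In particular, $c_1=1$ implies $z=1$.
\end{lemma}

\begin{proof}
Replace each family of isomorphic simple factors of $S_1$ carrying the same component of $c_1$ by its diagonal. This preserves $\nu(c_1)$, and by \eqref{nat} it suffices to prove the lemma after this replacement. Only finitely many $(S_1,c_1,H,z)$ remain.

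We may assume that $s=v_p(e)>0$. Put $S_0=S_1\times\SL_{p^N}$ and $c_0=(c_1,\zeta)$, where $\zeta$ has order $p^s$. By \eqref{height}, we can choose $N$ so that $\nu(\zeta)$ exceeds all finite levels in simple groups of rank at most $r$. Regard $F$ as a map $S_0\times S_2\to H$ that does not depend on $\SL_{p^N}$. If $\Psi_e(r)$ is large, Theorem \ref{app} of the appendix gives a map $F_0\colon S_0\to H$ with $F_0(c_0x)=zF_0(x)$ and $F_0^*\equiv(f^*,0)$ modulo $p$. Apply \eqref{nat} to $F_0$. If $c_1=1$, the choice of $N$ forces $z=1$. Otherwise $\nu(c_0)=\nu(c_1)$, and the claim follows.
\end{proof}

Put $\Phi_e(r)=\max\{32r^2,\,m(r),\,\Psi_e(r)\}$. From now on, the exponent of $C$ divides $e$, and condition (i) of Theorem \ref{main} holds. Write $A_i=A_{H_i}(\rho_{<i})$ and $B_i=B_{H_i}(\rho_{<i})$, with $A_1=0$ and $B_1=0$. Note that $A_i$ is an $R_{H_i}$-module.

\begin{theorem}\label{N}
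For $H=H_i$ and every marking $\rho$,
\[
N_H(\rho)=\Nalg_H(\rho)=A_i+\textstyle\sum_bR_H\rho_{ib}.
\]
Suppose moreover that $H=\SL_m$ with $\gcd(m,e)$ squarefree. Let $F\colon(S,\rho)\to(H,\chi)$ be a map, and let $f_b$ be its restriction to the $b$th copy of $H$. Then
\begin{equation}\label{coef}
\chi\equiv\textstyle\sum_b\lambda_j(f_b^*\beta V)\,\rho_{ib}\pmod{A_i},\quad\text{where }j=\varphi(m)+1.
\end{equation}
\end{theorem}

\begin{proof}
By Theorem \ref{up}, the module on the right lies in $\Nalg_H(\rho)$. Let $F\colon(S,\rho)\to(H,\chi)$ be any map. We apply Lemma \ref{drop}, with $S_2=S_{>i}$, to elements of $C$ of prime power order. First of all, it shows that $\chi$ is trivial on $\ker\rho_{\leq i}$.

{\it Step 1: three direct cases.}
If $i=1$ and $R_H={\rm End}(Z(H))$, the first claim follows, because every homomorphism from a subgroup of $Z(H)^{a_1}$ to $Z(H)$ extends to $Z(H)^{a_1}$.

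If $i\geq2$ and $H=\Spin_m$ with odd $m$, then $\chi$ agrees on $\ker\rho_{<i}$ with a sum of some $\rho_{ib}$. The difference lies in $A_i$.

If $H=\SL_m$, let $c$ be a $p$-element killed by $B_i$ and by $\rho_i$. Then $\nu(\rho_{\leq i}(c))>v_p(m)$. Hence $\nu(\chi(c))>v_p(m)$, and $\eta_V\chi(c)=1$. By duality, $\eta_V\chi\in B_i+\sum_b\Z\,\eta_V\rho_{ib}$, which is the first claim.

It remains to prove \eqref{coef}, and the first claim for $\Sp_m$ and for $\Spin_m$ with even $m\geq12$. For the last two groups, put $j=2$ and define $f_b$ as above. Multiplying $F$ by powers of the coordinates of $H^{a_i}$, we may assume that
\begin{equation}\label{zero}
\lambda_j(f_b^*\beta V)=0\quad\text{for all }b.
\end{equation}

{\it Step 2: $\eta_V\chi\in B_i$.}
Let $p$ divide $|Z(H)|$, let $c$ be a $p$-element killed by $B_i$, and put $t=v_p(m)$. We must show that $\eta_V\chi(c)=1$. The element $c'=\rho_{<i}(c)$ has level at least $t$. So do the $\rho_{ib}(c)$, by Lemma \ref{ell}; for $\SL_m$ this uses that $\gcd(m,e)$ is squarefree. Let $f_0=F|_{S_{<i}}$. Lemma \ref{drop} gives
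\[
\eta_V(\chi(c))^{m/p^t}=\delta^t_{c'}(f_0^*\beta V)\cdot\textstyle\prod_b\delta^t_{\rho_{ib}(c)}(f_b^*\beta V).
\]
The product over $b$ equals $1$ by \eqref{zero} and Lemma \ref{ell}. For $\SL_m$, we have $\nu(c')>t$, so the first factor is $1$ as well. For the other groups, apply \eqref{real} to $V\circ f_0$. Clearly $\delta_{c'}^t(\beta W+\beta W^*)=1$. If $W$ has the type of $V$ and $\eta_W(c')=-1$, then $W$ is not $2$-admissible. So $v_2(\dim W)>t$ and $\delta^t_{c'}(\beta W)=1$. Thus the first factor is again $1$. Since $m/p^t$ is prime to $p$, we get $\eta_V\chi(c)=1$.

This finishes the proof for $\SL_m$ and $\Sp_m$.

{\it Step 3: $H=\Spin_m$, $m$ even.}
By Step 2, $\chi$ maps $C'=\ker\rho_{<i}$ into $\langle\eps\rangle$. Let $c\in C'$ be such that all $\rho_{ib}(c)$ lie in $\langle\eps\rangle$. We claim that $\chi(c)=1$.

Suppose that $\chi(c)=\eps$; we may take $c$ to be a $2$-element. The set $J=\{b\mid\rho_{ib}(c)=\eps\}$ is nonempty. Apply Lemma \ref{drop}, taking for $S_1$ the diagonal of $H^J$. The restriction $f$ of $F$ to this diagonal satisfies $\delta_\eps\circ f^*=\delta_\eps$. But $f^*=\sum_{b\in J}f_b^*$, so \eqref{zero} contradicts Lemma \ref{spin}.

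For the diagram automorphism $\sigma$, the endomorphism $\sigma-1$ of $Z(H)$ has kernel and image $\langle\eps\rangle$. By the claim, $\chi$ agrees on $C'$ with a sum of some of the homomorphisms $(\sigma-1)\rho_{ib}$. Subtracting this sum does not change $\eta_V\chi$, so it leaves an element of $A_i$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
By Section 2 and Theorem \ref{up}, (d) implies (a) and (b), and each of these implies (c).

Assume (c). We make $\rho_i$ equal to $\rho'_i$ successively for $i=1,\dots,l$. Suppose that $\rho_{<i}=\rho'_{<i}$ has been achieved. The transformations already used preserve (c), so there is an equivariant homotopy equivalence $f\colon(S,\rho)\to(S,\rho')$. Hence $N_{H_i}(\rho)=N_{H_i}(\rho')$. It suffices to find $U\in\Gamma_i$ such that
\begin{equation}\label{goal}
\rho'_i\equiv U\rho_i\pmod{A_i},
\end{equation}
since (T1) and (T2) then transform $\rho_i$ into $\rho_i'$.

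By Theorem \ref{N}, the entries of $\rho_i$ and of $\rho_i'$ generate the same module modulo $A_i$. So Lemma \ref{lin} and condition (ii) give \eqref{goal}, except when $H_i=\SL_n$, $n\geq3$, and $n_0=\gcd(n,e)$ is squarefree. In that case $n_0\rho_i=0$, and \eqref{coef} gives \eqref{goal} with an integral matrix $D_1$ in place of $U$. Since $\SL_{a_i}(\Z)\to\SL_{a_i}(\Z/n_0)$ is onto, it suffices to prove that $\det D_1\equiv\pm1\pmod{n_0}$.

Let $n=n_1<\dots<n_h$ be the integers for which $\SL_{n_v}$ is one of $H_i,\dots,H_l$. The degrees of a simple group of rank $r$ are at most $4r$, and $\varphi(n)\geq\sqrt{n/2}$. Since $\Phi_e(r)\geq32r^2$, there are integers $j_v\leq n_v$ with
\[
j_1=\varphi(n)+1,\qquad j_v\equiv1\pmod{\varphi(n)},
\]
such that $j_v$ exceeds all degrees of the types preceding $\SL_{n_v}$ in \eqref{S}. The $j_v$ are odd. A later type other than ${\sf A}$ has no odd degree except possibly its rank, which exceeds $n_v$. So the degree $j_v$ occurs exactly in the factors $\SL_{n_w}$ with $w\geq v$.

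For simple factors $K,K'$ of $S$ isomorphic to some of the $\SL_{n_v}$, let $f_{K'K}\colon K\to K'$ be the corresponding component of $f$. Let $D$ be the matrix with entries $\lambda_{j_1}(f_{K'K}^*\beta V)$, where $V$ is the standard representation of $K'$. Its first diagonal block is $D_1$. If $K=\SL_{n_w}$, then by \eqref{kummer} we may replace $j_1$ in this entry by any $j_v$ with $v\leq w$, without changing it modulo $n_0$. This has two consequences.

First, if $K'=\SL_{n_{w'}}$ with $w'<w$, the entry is zero modulo $n_0$, because $j_w>n_{w'}$. So $D$ is block triangular modulo $n_0$.

Second, let $D_{\geq v}$ be the submatrix indexed by the factors $\SL_{n_w}$ with $w\geq v$. It is congruent to the matrix of $f^*$ in degree $j_v$. The latter has determinant $\pm1$, because $f$ is a homotopy equivalence.

Therefore $\det D_1\equiv\det D_{\geq1}/\det D_{\geq2}\equiv\pm1\pmod{n_0}$.
\end{proof}

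\head{8.\;Direct factors of simple groups.}
The next theorem answers Gordeev's question. The splitting in type ${\sf D}_4$ is the algebraic form of the classical homeomorphism ${\rm SO}(8)\approx S^7\times{\rm SO}(7)$.

\begin{theorem}\label{Gor}
The underlying variety of a connected simple algebraic group is a product of two varieties of positive dimension if and only if the group has type ${\sf D}_4$.
\end{theorem}

\begin{proof}
Let $\Sigma$ be the variety of complex octonions of norm $1$, let $L_u$ be left multiplication by $u$, and let $\SO_7\subset\SO_8$ be the stabilizer of the unit. The morphism $\Sigma\times\SO_7\to\SO_8$, $(u,g)\mapsto L_ug$, has the inverse $h\mapsto(h(1),L_{h(1)}^{-1}h)$. The element $-1$ acts only on $\Sigma$. So the varieties ${\rm PSO}_8$ and $\Spin_8$ are isomorphic to $(\Sigma/\{\pm1\})\times\SO_7$ and $\Sigma\times\Spin_7$. By triality, there are no other groups of type ${\sf D}_4$.

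Conversely, a splitting of a simple group gives a splitting $H=X\times Y$ of its universal cover. Since $\pi_2(H)=0$ and $\pi_3(H)=\Z$, we may assume that $Y$ is $3$-connected. By \cite[Sect.\,3]{Po}, $H_{\dim Y}(Y,\Z)=\Z$. Hence the projection $f$ of $H$ onto the copy of $Y$ through $1$ induces a nonzero idempotent $f^*$ of $Q(H)$, which vanishes in degree $2$.

For $\SL_m$ and $\Sp_m$, all eigenvalues $\lambda_j(f^*\beta V)$ are even by \eqref{kummer}, a contradiction.

Let $H=\Spin_m$, $m\geq7$. The square of the full spin representation is a sum of exterior powers. So $Q(H)\otimes\Z[1/2]$ is generated by the $u_k$ and, for even $m$, the difference $\omega$ of the half-spin classes, which has degree $m/2$. The nonzero homogeneous components of $\beta V$, together with $\omega$, form a basis of $Q(H)\otimes\Q$. These components have even degrees $j$, and $k^{j-1}\equiv k\pmod3$. So the corresponding diagonal entries of $f^*$ are congruent to one another, hence to $0$, modulo $3$. As $f^*$ is a nonzero graded idempotent, $m$ is even and the image of $f^*$ is a line of degree $m/2$. Thus $Y$ has the rational cohomology of $S^{m-1}$. Being a retract of a group, $Y$ is an $H$-space. A simply connected finite $H$-space of rank one is homotopy equivalent to $S^3$ or $S^7$ \cite[Thm.\,5.2]{Br}. Hence $m=8$.

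For the exceptional groups we use their known cohomology \cite{MT}, \cite{Th}. In type ${\sf E}_8$, the indecomposables modulo $2$ have a basis $x_3$, $x_5$, $x_9$, $x_{15}$, $x_{17}$, $x_{23}$, $x_{27}$, $x_{29}$, with
\begin{gather*}
x_5={\rm Sq}^2x_3,\quad x_9={\rm Sq}^4x_5,\quad x_{17}={\rm Sq}^8x_9={\rm Sq}^2x_{15},\\
x_{23}={\rm Sq}^8x_{15},\quad x_{27}={\rm Sq}^4x_{23},\quad x_{29}={\rm Sq}^2x_{27}.
\end{gather*}
In types ${\sf G}_2$, ${\sf E}_6$, ${\sf E}_7$, the list ends at $x_5$, $x_{23}$, $x_{27}$ respectively. So $f^*$ kills all indecomposables, and $Y$ is acyclic modulo $2$, a contradiction. In type ${\sf F}_4$, the degrees other than $2$ are $p+1$ for $p=5,7,11$. For each of these primes there is no $p$-torsion and $P^1x_3$ is indecomposable. So the eigenvalue of $f^*$ in degree $p+1$ is divisible by $p$, hence zero, again a contradiction.
\end{proof}

\head{9.\;Questions.}

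1. How fast must $\Phi_e$ grow? Can condition (ii) of Theorem \ref{main} be omitted?

2. Is $\Nalg_H(\rho)=N_H(\rho)$ for all root systems? By Theorem \ref{stable}, a positive answer would make the algebraic and homotopy classifications coincide whenever the multiplicities are large.

3. Are homotopy equivalent compact connected Lie groups always diffeomorphic?

\head{10.\;Appendix: removing factors of large rank from an equivariant map.}
Here all groups are compact, and $Y_p$ denotes the $p$-completion of a space $Y$. We use three known facts.
\begin{enumerate}[\rm(1)]
\item If $E$ is a connected infinite loop space with torsion fundamental group and $Y$ is a finite nilpotent complex, then the space ${\rm Map}_*(E,Y_p)$ of based maps is weakly contractible \cite{Mc}.
\item (Zabrodsky's lemma; see \cite[Sect.\,9]{Mi}.) If $X'\to X$ is a fibration over a connected base with fiber $E$, and ${\rm Map}_*(E,Y_p)$ is weakly contractible, then every map $X'\to Y_p$ factors through $X$ up to homotopy.
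\item If $X$ is a connected finite complex and $G$ is a compact connected Lie group, then $[X,G_p]$ is the pro-$p$ completion of the finitely generated nilpotent group $[X,G]$ \cite[Chap.\,VI]{BK}.
\end{enumerate}

\begin{theorem}\label{app}
Let $C$ be a cyclic $p$-group, $\rho_0$ an injective marking of $S_0$, and $\chi$ a marking of $H$. There is $k_0$ with the following property. Let all simple factors of $S'$ have rank at least $k_0$, and let $\rho'$ be any marking of $S'$. Then for every map $F\colon(S_0\times S',(\rho_0,\rho'))\to(H,\chi)$ there is a map $F_0\colon(S_0,\rho_0)\to(H,\chi)$ such that $F_0$ and $F|_{S_0}$ induce the same homomorphism $Q(H)\to Q(S_0)/p$.
\end{theorem}

\begin{proof}
Let $B$ be the quotient of $BC$ by its $2$-skeleton, and let $Y$ be the homotopy fiber of $BC\to\Omega^\infty\Sigma^\infty B$. Then $\pi_1(Y)=C$, and the universal cover $E$ of $Y$ is homotopy equivalent to the infinite loop space $\Omega^{\infty+1}\Sigma^\infty B$. The homotopy groups of $Y$ are finitely generated, so we may take $Y$ to be a complex with finite skeleta. Let $E_k$ be the $k$-skeleton of $E$, where $k\geq9$.

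Let $K$ be a marked simple group of rank at least $k$. It is classical; let $K_\infty$ be the corresponding stable group. The space $BK_\infty$ is a $3$-connected infinite loop space. So $BC\to BK\to BK_\infty$ factors through $B$, then through $\Omega^\infty\Sigma^\infty B$, and is therefore null on $Y$. Since $K_\infty/K$ is $k$-connected, the map $E_k/C\to BK$ is null as well. Hence there is an equivariant map $E_k\to K$, which we may take to be based.

Put $\bar H=H/\chi(C)$, $X=S_0/C$, $X_k=(S_0\times E_k)/C$, and $X_\infty=(S_0\times E)/C$. Consider the finite $p$-group
\[
P=\Hom(C,\chi(C))\times\Hom(Q(H),Q(S_0)/p).
\]
A based map $g\colon X_k\to\bar H$, pulled back to $S_0\times\{{\rm pt}\}$, lifts to a based map $\tilde g\colon S_0\to H$. The assignment $g\mapsto(\pi_1(g),\tilde g^*)$ is a homomorphism $\theta_k\colon[X_k,\bar H]\to P$. Define $\theta\colon[X,\bar H]\to P$ in the same way. The images of the $\theta_k$ form a decreasing sequence, so they are constant for $k\geq k_0$, say.

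Let $F$ be as in the statement. Composing it with an equivariant map $E_{k_0}\to S'$, we see that $\alpha=(\chi,(F|_{S_0})^*)$ lies in the image of $\theta_{k_0}$, and hence of every $\theta_k$. We must show that $\alpha$ lies in the image of $\theta$; the lift of the corresponding map will be $F_0$.

By (3), $\theta_k$ and $\theta$ extend continuously to the compact groups $[X_k,\bar H_p]$ and $[X,\bar H_p]$, with unchanged images. The fibers of the extended $\theta_k$ over $\alpha$ form an inverse system of nonempty compact sets. So there is a map $X_\infty\to\bar H_p$ whose restriction to each $X_k$ has invariant $\alpha$. The projection $X_\infty\to X$ is a bundle with fiber $E$, because $C$ acts freely on $S_0$. By (1) and (2), our map factors through $X$. The resulting element of $[X,\bar H_p]$ has invariant $\alpha$, so $\alpha$ lies in the image of $\theta$.
\end{proof}

\end{document}
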